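\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Holomorphic sections over loop spaces]
{Holomorphic sections over loop spaces of rationally connected manifolds}
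\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rationally connected projective manifold. We determine
the holomorphic sections of every holomorphic line bundle on the loop
space of $M$, and more generally on each component of the space of
maps from a closed manifold $V$ to $M$. A line bundle with a nonzero
section is a product of bundles pulled back by evaluation maps, and
its sections are algebraic in finitely many jets. It follows that
every holomorphic vector bundle of finite rank has a finite
dimensional space of sections. For differentiable maps and
$\dim V\ge\dim M$ this property characterizes rational connectedness.
On the loop space of $\bP_N$ we find the exact dimension for every
line bundle and every $C^k$ or Sobolev regularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected complex projective manifold of positive
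dimension, and $V$ a closed smooth manifold of dimension $m\ge1$. The
maps $V\to M$ of class $C^k$ $(0\le k\le\infty)$ form an infinite
dimensional complex manifold. When $V=S^1$ we also admit the Sobolev
classes $W^{k,p}$ $(1\le k<\infty$, $1\le p<\infty)$. We fix one class
and put $\kappa=k$ for $C^k$, $\kappa=k-1$ for $W^{k,p}$. Throughout,
$X$ is a connected component of this mapping space. If $V=S^1$ and $M$
is simply connected, then $X$ is the loop space $LM$. Our subject is
the space $H^0(X,\Lambda)$ for an arbitrary holomorphic line bundle
$\Lambda$.

The problem goes back to Zhang \cite{z1}, who was led to it by a
conjecture of Millson and Zombro \cite{mz} on projective embeddings of
$L\bP_1$. Let $E_t:X\to M$ be evaluation at $t\in V$, and for
$M=\bP_N$ put $\Lambda_t=E_t^*\co(1)$. Zhang treated the
$LPGL(2,\bC)$ invariant line bundles on $L\bP_1$. Among these, only
the products $\bigotimes_1^r\Lambda_{t_i}^{n_i}$ with $n_i\ge0$ have
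nonzero sections. For distinct $t_i$ the dimension is finite, at least
$\prod(n_i+1)$, and equal to $2^r$ if all $n_i=1$. Building on
\cite{lz}, Zhang later computed $\Pic(L\bP_1)$, which is much larger
than its invariant part, and showed that invariance under $PGL(2,\bC)$
is enough \cite{z2}. This rules out equivariant projective embeddings.
Anakkar and Ivashkovych \cite{ai} excluded embeddings of the $W^{1,2}$
loop space of $\bP_1$ in $\bP(\ell^2)$ without assuming equivariance.
For rationally connected $M$, Lempert and Szab\'o \cite{ls}, extending
\cite{l}, proved that holomorphic functions on $X$ are constant.

We remove the invariance hypothesis, allow every rationally connected
target and every source $V$, and compute the dimensions. To state the
results, let $J^K_t$ be the manifold of $K$-jets at $t$ of maps
$V\to M$, with its projection $\pi:J_t^K\to M$. It is a smooth
quasiprojective variety. For $\cL\in\Pic(M)$ set
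$$W^K_t(\cL)=H^0(J^K_t,\pi^*\cL),\qquad
W^\infty_t(\cL)=\bigcup_K W^K_t(\cL),$$
the spaces being nested by pull back.

\begin{thm}\label{main}
Let $M$ be rationally connected and $\Lambda\in\Pic(X)$.
\begin{enumerate}
\item[\textup{(1)}] If $\Lambda\cong E_{t_1}^*\cL_1\otimes\cdots\otimes
E_{t_r}^*\cL_r$ with $r\ge0$, distinct $t_i\in V$ and
$\cL_i\in\Pic(M)$, then pull back gives an isomorphism
$$W^\kappa_{t_1}(\cL_1)\otimes\cdots\otimes W^\kappa_{t_r}(\cL_r)
\cong H^0(X,\Lambda),$$
and each factor is finite dimensional.
\item[\textup{(2)}] If $\Lambda$ is not of this form, it has no nonzero
holomorphic section.
\end{enumerate}
\end{thm}

\begin{thm}\label{dim}
A holomorphic line bundle $\Lambda$ on $L\bP_N$ has a nonzero section
if and only if $\Lambda\cong\Lambda_{t_1}^{n_1}\otimes\cdots\otimes
\Lambda_{t_r}^{n_r}$ with distinct $t_i$ and $n_i\ge0$. In that case
$$\dim H^0(L\bP_N,\Lambda)=
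\begin{cases}
\displaystyle\prod_{i=1}^r\prod_{\nu=0}^{\kappa}
\binom{N+\lfloor (n_i+\nu)/(\kappa+1)\rfloor}{N}, & \kappa<\infty,\\[4mm]
(N+1)^{n_1+\cdots+n_r}, & \kappa=\infty.
\end{cases}$$
\end{thm}

For example, $\Lambda_t^n$ has exactly $2^n$ independent sections over
the smooth loop space of the Riemann sphere.

\begin{thm}\label{char}
\begin{enumerate}
\item[\textup{(1)}] Let $M$ be rationally connected. Then
$\dim H^0(X,\cE)<\infty$ for every holomorphic vector bundle $\cE$ of
finite rank. Every meromorphic function on $X$ is the pull back of a
rational function on some $J^K_{t_1}\times\cdots\times J^K_{t_r}$.
\item[\textup{(2)}] If $M$ is not rationally connected, $\kappa\ge1$
and $\dim V\ge\dim M$, then $\dim H^0(X,\Lambda)=\infty$ for some
$\Lambda\in\Pic(X)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{emb}
Let $M$ be rationally connected. A holomorphic map from $X$ to a
projectivized Banach or Fr\'echet space takes its values in a finite
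dimensional projective subspace, and depends only on a finite jet at
finitely many points of $V$.
\end{cor}

Every finite rank occurs among such maps from $L\bP_1$: evaluate at
several points and apply the Segre embedding. Thus the further
assertion in the preprint \cite{ai}, that the rank is at most one,
cannot hold as worded. No result of \cite{ai} is used below.

Section 2 contains the main step. We show that the zeros of all
sections of $\Lambda$ are controlled by one finite subset of $V$.
Rational curves in $X$ are not available for this, since some
components contain none \cite[Theorem 1.4]{ls}. We use instead two
parameter families of maps that are undefined on a thin set, and
extend divisors across that set by Thullen's theorem. Moving a map
locally along rational curves of $M$ is an idea of \cite{ls}. Applying
extension theorems to families of loops that are undefined on a real
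curve is an idea of \cite{ai}.

Theorem \ref{main} is deduced in Section 3. Section 4 proves Theorem
\ref{dim}. The finite dimensional algebra needed there is known: the
spaces $W^K_t(\co(n))$ for $V=S^1$ consist of differentially
homogeneous polynomials, studied by Etesse \cite{e1,e2} and by Chen
and Merker \cite{cm}, and the same algebra occurs in the theory of
Weyl modules \cite{cp,fl}. Section 5 proves Theorem \ref{char} and
Corollary \ref{emb}.

We do not know whether Theorem \ref{char}(2) holds when
$\dim V<\dim M$, in particular for loop spaces.

\section{Localization of zero divisors}

Functions and maps on open subsets of $V$ are locally of the fixed
class unless they are called smooth. We use the complex structure of
\cite{l} and \cite[Section 1.1]{ls}. The manifold $X$ is covered by
charts centered at smooth maps $x_0$. Such a chart sends $x$ to the
section $s\mapsto F(x(s),x_0(s))$ of $x_0^*TM$, where $F$ is smooth
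and biholomorphic in its first variable. The space $T_xX$ consists of
the sections of $x^*TM$.

For a finite set $S\subset V$ and a finite $K\le\kappa$ write
$$J=J^K_S=\prod_{t\in S}J^K_t,\qquad j:X\to J,\qquad \pi:J\to M^S.$$
In a chart, the jet map $j$ is a continuous linear surjection followed
by a biholomorphism. So $j$ is locally a projection, and $\ker dj$
consists of the sections with zero $K$-jet on $S$. The map $\pi$ is a
Zariski locally trivial bundle of affine spaces.

\begin{prop}\label{fib}
The map $j$ is a surjective, topologically locally trivial fibration.
If $M$ is simply connected, its fibers are connected.
\end{prop}

\begin{proof}
Fix $a\in J$ and $t\in S$. Take coordinates on $V$ near $t$, and
holomorphic coordinates on $M$ near the value $p$ of $a$ at $t$.
Choose diffeomorphisms $\Phi_v$ of $M$, depending smoothly on a small
vector $v$, with $\Phi_0=\mathrm{id}$ and with $\Phi_v$ equal to
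translation by $v$ near $p$. Let $\beta$ be a cutoff function equal to
$1$ near $t$, and $q$ a small vector valued polynomial of degree
$\le K$. The homeomorphism $x\mapsto\Phi_{\beta q}(x)$ of $X$ adds $q$
to the jet at $t$ whenever $j(x)$ is near $a$. These homeomorphisms,
for all $t\in S$, trivialize $j$ near $a$. As $J$ is connected, $j$ is
onto. If $M$ is simply connected then so is $J$, and the homotopy
sequence gives the last claim.
\end{proof}

For the rest of this section and the next, $M$ is rationally
connected. We need the following standard facts, see \cite{ca} and
\cite[II.1, II.3, IV.3]{k}. The manifold $M$ is simply connected, and
$H^1(M,\co)=0$. Every point of $M$ is $f(0)$ for some very free curve,
that is, some $f:\bP_1\to M$ with $f^*TM$ ample. If
\begin{equation}\label{def}
H^1\big(\bP_1,f^*TM\otimes\co(-l-1)\big)=0
\end{equation}
for an $l\ge0$, then $\mathrm{Hom}(\bP_1,M)$ is smooth at $f$, and
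taking the $l$-jet at $0$ is a submersion there.

Thus the very free curves form a complex manifold, on which
$f\mapsto f'(0)\in TM$ and $\ev:f\mapsto f(0)\in M$ are submersions.
Choose finitely many of its components $\cR_\alpha$ so that the open
sets $\ev(\cR_\alpha)$ cover $M$. Near each point, $TM$ then has a
holomorphic frame of vector fields of the form
\begin{equation}\label{frame}
p\mapsto\psi(p)'(0),\qquad
\psi\text{ a local holomorphic section of }\ev:\cR_\alpha\to M.
\end{equation}

We also need the theorem of Thullen and Remmert--Stein \cite{th,rs} in
the following form.

\begin{lemma}\label{thullen}
Let $H$ be a connected smooth hypersurface in a finite dimensional
complex manifold $\Omega$, and let $Z\subset\Omega\setminus H$ be
analytic of pure codimension one. If some point of $H$ is not in
$\overline Z$, then $\overline Z$ is analytic in $\Omega$.
\end{lemma}

Fix $\Lambda\in\Pic(X)$ with $H^0(X,\Lambda)\ne0$, and fix one
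component $\cR=\cR_\alpha$. The letter $\rho$ will always denote a
smooth function $V\to\bC$ with nowhere dense image. Let $B\subset\bC$
be an open disc. A \emph{probe} over $B$ is a quadruple
$(\sigma,x,\phi,w)$, where
\begin{itemize}
\item $\sigma\in H^0(X,\Lambda)$ and $x\in X$;
\item $\phi:U\to\cR$ is a lift of $x$ over an open set $U\subset V$,
that is, $\ev\circ\phi=x|_U$;
\item $w\in C^\infty_c(U)$, extended by zero to $V$, has no zero on
$\rho^{-1}(B)$.
\end{itemize}
If $(z,\eps)\in B\times\bC$ is not in $\rho(V)\times\{0\}$, then
$\eps w$ and $\rho-z$ have no common zero. Their quotient is a smooth
map $V\to\bP_1$ that vanishes off $\supp w$. Define
$\Psi(z,\eps)\in X$ by
\begin{equation}\label{psi}
\Psi(z,\eps)(s)=\phi(s)\Big(\frac{\eps w(s)}{\rho(s)-z}\Big)\quad(s\in U),
\qquad \Psi(z,\eps)(s)=x(s)\quad(s\notin U).
\end{equation}
The map $\Psi$ is holomorphic. For $z\notin\rho(V)$ we have
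$\Psi(z,0)=x$.

A \emph{family of probes} depends holomorphically on a parameter
$\tau$ in a connected finite dimensional complex manifold $T$. We
require that $\rho$, $B$ and $U$ be fixed, that the $w_\tau$ be
supported in a fixed compact subset of $U$, that the $\sigma_\tau$
span a finite dimensional space, and that
$\sigma_\tau(x_\tau)\not\equiv0$. A single probe with $\sigma(x)\ne0$
is a family with $T$ a point.

\begin{lemma}\label{ext}
For a family of probes, the zero divisor of
$\sigma_\tau(\Psi_\tau(z,\eps))$ extends uniquely to an effective
divisor $D$ on $T\times B\times\bC$ that does not contain
$H=\{\eps=0\}$. There is an effective divisor $\Delta$ on $B$ such that
\begin{equation}\label{delta}
D|_H=D_0\times B+T\times\Delta,
\end{equation}
where $D_0$ is the zero divisor of $\sigma_\tau(x_\tau)$. Each member
with $\sigma_\tau(x_\tau)\ne0$, taken as a family by itself, has the
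same $\Delta$.
\end{lemma}

\begin{proof}
The section is defined off the closed subset
$\Sigma=T\times(\rho(V)\cap B)\times\{0\}$ of $H$, and on
$H\setminus\Sigma$ it equals $\sigma_\tau(x_\tau)$. So its divisor has
no component in $H$, and it misses a neighborhood of some point of
$H$. By Lemma \ref{thullen} the closure of its support is analytic.
Giving the components their original multiplicities, we obtain $D$,
which is clearly unique.

The divisor $D|_H-D_0\times B$ is supported in $T\times\rho(V)$. As
$\rho(V)$ has no interior, the open mapping theorem shows that $z$ is
constant on each of its components. They are therefore of the form
$T\times\{c\}$. Their coefficients are nonnegative because
$D_0\times B$ has no such component. This proves (\ref{delta}).

If $\sigma_\tau(x_\tau)\ne0$, then $D$ restricts to a divisor on
$\{\tau\}\times B\times\bC$ that does not contain $\{\eps=0\}$. By
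uniqueness this is the extension belonging to that member, and the
last claim follows.
\end{proof}

As an illustration, let $M=\bP_1$, let $\phi$ be constantly the
identity of $\bP_1$, and let $\sigma$ have divisor $\{x(t)=1\}$ with
$\rho(t)\in B$. Then $D=\{\eps w(t)=\rho(t)-z\}$ and
$\Delta=[\rho(t)]$. In general, too, $\Delta$ records the points of
$V$ on which the zeros of $\sigma$ depend. We now make this precise.

Let $x_\tau$ be a holomorphic curve in $X$, with $\tau$ in a disc
about $0$ and $\sigma(x_\tau)\not\equiv0$. Let $\phi_\tau:U\to\cR$ be
lifts depending holomorphically on $\tau$, and put
$\xi_\tau(s)=\phi_\tau(s)'(0)\in T_{x_\tau(s)}M$. Trivialize $\Lambda$
near $x_0$, so that $\sigma$ becomes a function. For an integer
$l\ge0$ and a function $g$ with compact support in $U$ define
\begin{equation}\label{theta}
\theta(g)=\Res_{\tau=0}\ \tau^l\,
\frac{d\sigma(g\,\xi_\tau)}{\sigma(x_\tau)}\,d\tau .
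\end{equation}
A change of trivialization alters the quotient by a holomorphic
function, so it does not affect $\theta$. Being a contour integral,
$\theta$ is continuous on the functions of our class supported in any
given compact subset of $U$. We call the functionals (\ref{theta}) the
\emph{polar distributions} of $\Lambda$.

\begin{lemma}\label{cauchy}
Suppose that $(\sigma,x_\tau,\phi_\tau,w)$ is a family of probes over
$B$ with $\Delta=n[c]$, where $n\ge0$ and $c\in B$. Then
$\theta\big((\rho-c)^ng\big)=0$ for all
$g\in C_c^\infty(\rho^{-1}(B))$.
\end{lemma}

\begin{proof}
Let $z_0\in B$, and let $h(\tau,z,\eps)$ be a local equation of $D$
near $(0,z_0,0)$. By (\ref{delta}),
$$h(\tau,z,0)=\tau^b(z-c)^nu(\tau,z)$$
with $b\ge0$ and $u$ nowhere zero. If $z\notin\rho(V)$ is near $z_0$,
then $(\sigma\circ\Psi)/h$ is holomorphic and nonzero near $(0,z,0)$.
By (\ref{psi}), $\partial_\eps\Psi_\tau(z,0)=w\,\xi_\tau/(\rho-z)$.
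Taking logarithmic derivatives in $\eps$ we obtain
$$(z-c)^n\,\theta\Big(\frac{w}{\rho-z}\Big)=
\Res_{\tau=0}\ \tau^{l-b}\,
\frac{\partial_\eps h(\tau,z,0)}{u(\tau,z)}\,d\tau .$$
The right side is holomorphic in $z$ near $z_0$. Since
$B\setminus\rho(V)$ is dense in $B$, these local extensions agree, and
the left side extends holomorphically to $B$.

For small $\delta\in\bC$ the function $w+\delta g$ has no zero on
$\rho^{-1}(B)$. Lemma \ref{ext}, with $\delta$ as an additional
parameter, shows that it gives the same $\Delta$ as $w$. The previous
paragraph therefore applies to $w+\delta g$ as well. Subtracting, we
find that $(z-c)^nG(z)$ extends holomorphically from
$B\setminus\rho(V)$ to $B$, where
$$G(z)=\theta\Big(\frac{g}{\rho-z}\Big).$$
Now $G$ is holomorphic off the compact subset $\rho(\supp g)$ of $B$.
Hence $(z-c)^nG(z)$ extends to an entire function. For large $z$,
$$G(z)=-\sum_{\nu\ge0}\theta\big((\rho-c)^\nu g\big)\,(z-c)^{-\nu-1},$$
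so the coefficient with $\nu=n$ must vanish.
\end{proof}

Say that $\rho$ \emph{isolates} $t\in V$ if
$\rho^{-1}(\rho(t))=\{t\}$. In that case any $(\sigma,x,\phi,w)$ with
$t\in U$ and $w(t)=1$ is a probe over all small discs about $\rho(t)$.

\begin{lemma}\label{const}
Let $\rho$ isolate $t$. The multiplicity $n(\rho,t)$ of $\rho(t)$ in
$\Delta$ is the same for all probes with $w(t)=1$ and $\sigma(x)\ne0$.
\end{lemma}

\begin{proof}
If only $w$ changes, use the family $(1-\tau)w_0+\tau w_1$,
$|\tau|<2$. These functions have no zero on a fixed neighborhood of
$t$, so Lemma \ref{ext} applies over a small disc. Thus the
multiplicity is independent of $w$, and we may shrink $U$ about $t$.

Each probe determines a point $(x,\phi(t))$ of
$$Y=\{(x,f)\in X\times\cR:\ x(t)=f(0)\}.$$
By Proposition \ref{fib}, $Y$ fibers over $\cR$ with connected fibers,
so it is connected. The points coming from probes with $\sigma(x)\ne0$
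are dense in $Y$, because $\ev$ is a submersion and nonzero sections
vanish on no open set. It therefore suffices to show that all probes
whose points lie near a given $(x_*,f_*)\in Y$ have the same
multiplicity.

Identify a neighborhood of $f_*$ with $M_*\times Q$, where
$M_*\subset M$ is open, $Q$ is a ball, and $\ev$ is the projection.
Take a neighborhood $X_*$ of $x_*$ that is convex in a chart and
satisfies $E_t(X_*)\subset M_*$. Consider two probes with
$x_i\in X_*$ and $\phi_i(t)\in M_*\times Q$, $i=0,1$. Near $t$ write
$\phi_i=(x_i,q_i)$. Interpolate linearly between the $\sigma_i$, the
$x_i$ and the $q_i$, and put $\phi_\tau=(x_\tau,q_\tau)$. For $\tau$
in a small connected neighborhood of $[0,1]\subset\bC$, a small $U$,
and one $w$ with $w(t)=1$, this is a family of probes. Lemma \ref{ext}
completes the proof.
\end{proof}

\begin{prop}\label{finite}
There are a finite set $S\subset V$ and a finite $K\le\kappa$,
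depending only on $\Lambda$, such that every polar distribution, for
every $\cR_\alpha$, vanishes on all $g$ with zero $K$-jet on $S$.
\end{prop}

\begin{proof}
It is enough to treat one $\cR=\cR_\alpha$. Let $\theta$ be a polar
distribution on $U$ and let $\rho$ isolate $t\in U$. Lemmas
\ref{ext}--\ref{const}, applied over a small disc about $\rho(t)$, give
\begin{equation}\label{kill}
\big(\rho-\rho(t)\big)^{n(\rho,t)}\,\theta=0\quad\text{near }t.
\end{equation}
Let $S$ be the union of the supports of all polar distributions. By
(\ref{kill}), $n(\rho,t)>0$ whenever $t\in S$ and $\rho$ isolates $t$.

Suppose that $S$ is infinite. Take distinct $t_i\in S$ converging to a
point $t_\infty$, with $t_i\ne t_\infty$. Since $E_{t_\infty}$ is
onto, there are $\sigma$ and $x$ with $\sigma(x)\ne0$ and
$x(t_\infty)\in\ev(\cR)$. Lift $x$ to $\phi$ on a neighborhood $U$ of
$t_\infty$. Let $C\subset U$ be a closed ball about $t_\infty$, which
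we may assume contains all $t_i$ in its interior. Choose
$w\in C_c^\infty(U)$ equal to $1$ on $C$, and a smooth $\rho_0\ge0$
with zero set $C$. Choose smooth $\chi_i:V\to[0,1]$ with disjoint
supports in $C$, such that $\chi_i^{-1}(1)=\{t_i\}$. Finally take
$c_i\in\bC^*$ with distinct arguments in $(0,\pi)$, tending to $0$ so
fast that
$$\rho=\rho_0+\sum_i c_i\chi_i$$
is smooth.

The image of $\rho$ is a compact subset of a countable union of
segments, so it is nowhere dense. The function $\rho$ isolates every
$t_i$, and $\rho(t_i)=c_i$. Since $\rho^{-1}(0)\subset C$, the
quadruple $(\sigma,x,\phi,w)$ is a probe over some disc $B$ about $0$.
By Lemma \ref{const}, its divisor $\Delta$ has multiplicity
$n(\rho,t_i)>0$ at $c_i$ for all large $i$. But the support of a
divisor on $B$ cannot accumulate at $0$. So $S$ is finite.

Let $t\in S$, and let $s_1,\dots,s_m$ be coordinates centered at $t$.
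Choose smooth $\rho_1,\dots,\rho_m\ge0$ that vanish only at $t$, with
$\rho_i=|s|^2+s_i^2$ near $t$. Near $t$ each $s_i^2$ is a linear
combination of $\rho_1,\dots,\rho_m$. Hence the ideal of germs
generated by the $\rho_i^{n(\rho_i,t)}$ contains all monomials of some
degree $K+1$. This $K$ is independent of $\theta$, and we may take it
to be the same for all $t\in S$. By (\ref{kill}), on smooth functions
each $\theta$ is a linear combination of derivatives of order $\le K$
at points of $S$. Continuity in our class excludes derivatives of
order greater than $\kappa$, as one sees by rescaling a test function.
So we may replace $K$ by $\min(K,\kappa)$. By density of the smooth
functions, the same expression for $\theta$ holds for all $g$.
\end{proof}

\section{Proof of Theorem 1.1}

We first descend from $X$ to a jet space.

\begin{prop}\label{descent}
Let $H^0(X,\Lambda)\ne0$, and let $S,K$ be as in Proposition
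\ref{finite}. There is a holomorphic line bundle $\Lambda'$ on
$J=J^K_S$ such that $\Lambda\cong j^*\Lambda'$ and
$H^0(X,\Lambda)=j^*H^0(J,\Lambda')$. The same holds for any larger
finite $S$ and finite $K\le\kappa$.
\end{prop}

\begin{proof}
Proposition \ref{finite} remains true when $S$ and $K$ are enlarged,
so the last sentence needs no separate proof.

Work in a neighborhood $O'\times O''$ on which $\Lambda$ is trivial
and $j$ is the projection to $O'$. Here $O'$ is a ball, and $O''$ is a
convex neighborhood of $0$ in the space of sections with zero $K$-jet
on $S$. Let $\sigma\ne0$ be a section of $\Lambda$, and regard an
element $\eta$ of that space as a constant vector field. We claim that
$\partial_\eta\sigma/\sigma$ is holomorphic along every holomorphic
curve $x_\tau$ on which $\sigma\not\equiv0$.

It suffices to check this at $\tau=0$. Using the frames (\ref{frame})
and a partition of unity on $V$, write $\eta$ along the curve as a
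finite sum of terms $g_\tau\xi_\tau$. Each $\xi_\tau$ comes from the
lifts $\psi\circ x_\tau$. Each $g_\tau$ is holomorphic in $\tau$ and
has zero $K$-jet on $S$. Expand $g_\tau=\sum\tau^\nu g_\nu$. Every
coefficient in the principal part of
$(\partial_\eta\sigma/\sigma)(x_\tau)$ is then a finite sum of values
of polar distributions on the $g_\nu$. These vanish by Proposition
\ref{finite}, and the claim follows.

Consequently $\partial_\eta\sigma/\sigma$ is holomorphic on each
finite dimensional slice on which $\sigma\not\equiv0$, since a pole
would be seen on some curve. Integrating along segments in $O''$ gives
\begin{equation}\label{unit}
\sigma(a,\eta)=u(a,\eta)\,\sigma(a,0),\qquad
u(a,\eta)=\exp\int_0^1\frac{\partial_\eta\sigma}{\sigma}(a,r\eta)\,dr.
\end{equation}
The function $u$ has no zero and is holomorphic on finite dimensional
slices. Cauchy's formula in $a$, on small circles where
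$\sigma(a,0)\ne0$, shows that $u$ is continuous. So $u$ is holomorphic.

Fix a nonzero section $\sigma_0$. By (\ref{unit}) and the
connectedness of the fibers of $j$, the divisors of the functions
$\sigma_0(\cdot,0)$ patch to an effective divisor $D'$ on $J$. Let
$\Lambda'=\co(D')$, with canonical section $\sigma_0'$. By
(\ref{unit}) again, $\sigma_0/j^*\sigma_0'$ is holomorphic and nowhere
zero. We use it to identify $\Lambda$ with $j^*\Lambda'$.

Let $\sigma$ be any section, and consider a fiber of $j$ over a point
outside $D'$. For a suitable $\lambda\in\bC$, the section
$\sigma-\lambda\sigma_0$ vanishes at one point of this fiber. By
(\ref{unit}) it vanishes on the whole fiber. Thus $\sigma$ is constant
along a dense set of fibers, and so along all of them. It descends to
a section of $\Lambda'$, which is holomorphic because $j$ is locally a
projection.
\end{proof}

The next two lemmas concern only the finite dimensional manifold $J$.
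We identify $M^S$ with the set of constant jets. After choosing
coordinates at the points of $S$, we have a holomorphic action
$(\lambda\cdot a)(s)=a(\lambda s)$ of the multiplicative monoid $\bC$
on $J$. It multiplies the Taylor coefficients of order $l$ by
$\lambda^l$.

\begin{lemma}\label{fin}
Every holomorphic line bundle $\Lambda'$ on $J$ has a finite
dimensional space of sections. In particular $H^0(J,\co)=\bC$.
\end{lemma}

\begin{proof}
Take $\gamma:\bP_1\to M^S\subset J$ with very free components. Along
$M^S$, the bundle $TJ$ is a direct sum of copies of the tangent
bundles of the factors. So $\gamma^*TJ$ is ample. Filter
$H^0(J,\Lambda')$ by the order of vanishing along $\gamma(\bP_1)$. The
$l$-th quotient embeds in
$H^0(\bP_1,\gamma^*(\Lambda'\otimes\Sym^lT^*J))$, which is finite
dimensional, and zero for large $l$. This proves the first claim. The
second follows because $H^0(J,\co)$ is an integral domain.
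\end{proof}

\begin{lemma}\label{alg}
Every effective analytic divisor $D'$ on $J$ is algebraic. Moreover
$\co(D')\cong\boxtimes_{t\in S}\,\pi^*\cL_t$ for some
$\cL_t\in\Pic(M)$.
\end{lemma}

\begin{proof}
We first approximate each orbit $\bC\ni\lambda\mapsto\lambda\cdot a$
by rational curves. Consider one factor $J^K_t$, and represent $a$ by
a holomorphic germ $\tilde a:(\bC^m,0)\to M$. Choose $f$ in some
$\cR_\alpha$ with $f(0)=\tilde a(0)$, and let
$f_0(\zeta)=f(\zeta^{K+1})$. Then $f_0$ has constant $K$-jet at $0$
and satisfies (\ref{def}) with $l=K$. So it lies in a holomorphic
family $f_s:\bP_1\to M$, with $s$ near $0\in\bC^m$, such that in local
coordinates
$$f_s(\zeta)=\tilde a(\zeta s)+\zeta^{K+1}r(s,\zeta),$$
where $r$ is holomorphic near $(0,0)$. For $\delta>0$ and
$\lambda\in\bP_1$, let $\gamma_\delta(\lambda)$ be the $K$-jet at
$s=0$ of $s\mapsto f_{s/\delta}(\delta\lambda)$. This defines a
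holomorphic map $\gamma_\delta:\bP_1\to J^K_t$. For bounded $\lambda$
and small $\delta$,
$$f_{s/\delta}(\delta\lambda)=\tilde a(\lambda s)+
(\delta\lambda)^{K+1}r(s/\delta,\delta\lambda).$$
The derivatives of order $\le K$ of the last term at $s=0$ are
$O(\delta)$. Hence $\gamma_\delta(\lambda)\to\lambda\cdot a$ locally
uniformly on $\bC$ as $\delta\to0$.

Doing this in each factor gives curves $\gamma_\delta$ in $J$. Their
projections to $M^S$ lie in finitely many homotopy classes, because
there are finitely many $\cR_\alpha$. As $\pi$ is a homotopy
equivalence, the degree of $\co(D')$ on these curves is bounded
independently of $a$ and $\delta$. By Hurwitz's theorem, the same
number bounds the number of $\lambda\in\bC$, counted with
multiplicity, at which an orbit not contained in $D'$ meets $D'$.

Choose $a_0$ for which this number is maximal, and $R$ such that the
corresponding $\lambda$ all satisfy $|\lambda|<R$. By Rouch\'e's
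theorem and maximality, $\lambda\cdot a\notin D'$ when $a$ is near
$a_0$ and $|\lambda|\ge R$. So $(a_0,0)$ is not in the closure of
$$Z=\{(a,\mu)\in J\times\bC^*:\ \mu^{-1}\cdot a\in D'\}.$$
By Lemma \ref{thullen}, $\overline Z$ is analytic in $J\times\bC$. It
is invariant under the $\bC^*$ action
$(a,\mu)\mapsto(\lambda\cdot a,\lambda\mu)$. The quotient of
$(J\times\bC)\setminus(M^S\times\{0\})$ by this action is a projective
variety, namely a bundle of weighted projective spaces over $M^S$. It
contains $J=\{\mu=1\}$ as a Zariski open set. The image of
$\overline Z$ in it is analytic, hence algebraic by Chow's theorem. So
$D'$ is algebraic.

Since $\pi$ is a Zariski locally trivial bundle of affine spaces,
every algebraic line bundle on $J$ is pulled back from $M^S$
\cite[Proposition 1.9]{f}. Since $H^1(M,\co)=0$, every line bundle on
$M^S$ is an exterior product \cite[Exercise III.12.6]{hs}.
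\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{main}.}
If $\Lambda$ has a nonzero section, Proposition \ref{descent} and
Lemma \ref{alg} give $\Lambda\cong\bigotimes_{t\in S}E_t^*\cL_t$. This
proves (2).

Let $\Lambda$ be as in (1). Choose $A\in\Pic(M)$ such that $A$ and all
$\cL_i\otimes A$ have nonzero sections. Multiplying pull backs of
these, we get nonzero sections $\sigma_1$ of $\bigotimes E_{t_i}^*A$
and $\sigma_2$ of $\Lambda_1=\Lambda\otimes\bigotimes E_{t_i}^*A$.
Apply Proposition \ref{descent} to $\Lambda_1$, with $S$ containing
all $t_i$. Put $\cL_{t_i}=\cL_i$, and $\cL_t=\co$ for the other
$t\in S$.

For any $\sigma\in H^0(X,\Lambda)$, the ratio
$\sigma\sigma_1/\sigma_2$ is constant on the fibers of $j$ where it is
defined. Therefore $\sigma$, as a section of
$j^*(\boxtimes\,\pi^*\cL_t)$, is constant along a dense set of fibers,
and it descends to $J$. By Lemma \ref{fin} the spaces $W^K_t(\cL_t)$
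are finite dimensional and $W_t^K(\co)=\bC$. Hence
$$H^0(X,\Lambda)\cong H^0\big(J,\boxtimes_{t\in S}\,\pi^*\cL_t\big)
\cong\bigotimes_{i=1}^rW^K_{t_i}(\cL_i).$$
If $\kappa<\infty$ we may take $K=\kappa$. If $\kappa=\infty$, the
formula holds for all large $K$. The case $r=1$ then shows that
$W^K_t(\cL)=W^\infty_t(\cL)$ for large $K$, and (1) follows. \qed

\section{The space of sections over $L\bP_N$}

By Theorem \ref{main}, it remains to compute $W^K_t(\co(n))$ for
$M=\bP_N$ and finite $K$. We include the computation, which for
$V=S^1$ follows the lines of \cite{e2}.

Let $\cA$ be the algebra of $K$-jets at $t$ of complex functions on
$V$, and $\fm$ its maximal ideal. Then $J^K_t$ is the quotient of
$\{u\in\cA^{N+1}:u(t)\ne0\}$ by the group
$\cA^\times=\bC^*\times\exp\fm$. An element of $W_t^K(\co(n))$ is a
holomorphic function $P$ on this set with
$$P(gu)=g(t)^nP(u),\qquad g\in\cA^\times.$$
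By Hartogs' theorem $P$ extends to $\cA^{N+1}$. It is thus a
homogeneous polynomial of degree $n$, and it is zero if $n<0$.

Let $n\ge0$. The polarization of $P$ is an $\fS_n$ invariant linear
form on $\cA^{\otimes n}\otimes(\bC^{N+1})^{\otimes n}$. Invariance of
$P$ under $\exp\fm$ means that this form vanishes on the multiples of
the elements
$$g\otimes1\otimes\cdots\otimes1+\cdots+1\otimes\cdots\otimes1\otimes g,
\qquad g\in\fm.$$
Let $R$ be the quotient of $\cA^{\otimes n}$ by the ideal that these
elements generate. Then
\begin{equation}\label{schur}
\dim W^K_t(\co(n))=
\dim\big(R\otimes(\bC^{N+1})^{\otimes n}\big)^{\fS_n}.
\end{equation}
For $V=S^1$, Newton's identities give
$$R=\bC[s_1,\dots,s_n]/I,\qquad
I=(e_1,\dots,e_n,\,s_1^{K+1},\dots,s_n^{K+1}),$$
where $e_d$ is the $d$-th elementary symmetric polynomial.

We use the following theorem of De Concini--Procesi and Tanisaki
\cite{dp,ta}; see also \cite{gp}. Let $\mu$ be a partition of $n$ with
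conjugate $\mu'$. Let $I_\mu$ be generated by the polynomials
$e_d(s_i:i\notin C)$, where $C\subset\{1,\dots,n\}$, $|C|=l$ and
$d>\mu_1'+\cdots+\mu_l'-l$. Then $\bC[s_1,\dots,s_n]/I_\mu$ is
isomorphic to the permutation representation of $\fS_n$ on the cosets
of the Young subgroup $\fS_\mu$.

\begin{prop}[\cite{e2}]\label{ideal}
We have $I=I_\mu$, where $\mu$ has the parts
$\mu_\nu=\lfloor(n+\nu)/(K+1)\rfloor$, $0\le\nu\le K$.
\end{prop}

\begin{proof}
Here $\mu_1'+\cdots+\mu_l'=\min(l(K+1),n)$. Since
$e_d(s_i:i\notin C)=0$ for $d>n-l$, the ideal $I_\mu$ is generated by
the $e_d(s_i:i\notin C)$ with $d>|C|K$. The case $C=\emptyset$ gives
$e_1,\dots,e_n$. Modulo these,
$$e_d(s_i:i\notin C)\equiv(-1)^dh_d(s_i:i\in C),$$
where $h_d$ is the sum of all monomials of degree $d$. If $d>|C|K$,
each such monomial is divisible by some $s_i^{K+1}$. So
$I_\mu\subset I$. Taking $C=\{i\}$ and $d=K+1$ gives the opposite
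inclusion.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{dim}.}
By (\ref{schur}), Proposition \ref{ideal} and Frobenius reciprocity,
$$\dim W^K_t(\co(n))=\dim\big((\bC^{N+1})^{\otimes n}\big)^{\fS_\mu}
=\prod_{\nu=0}^K\binom{N+\mu_\nu}{N}$$
for $n\ge0$. If $K\ge n-1$, then all $\mu_\nu\le1$ and the product is
$(N+1)^n$. For $n<0$ the space is zero. Now apply Theorem \ref{main}.
\qed
\medskip

Formula (\ref{schur}) also covers smooth maps from a surface $V$. For
large $K$, the ring $R$ is then the ring of diagonal coinvariants. By
Haiman's theorem \cite{ha}, it is the sign twist of the permutation
representation on $\bZ_{n+1}^n/\bZ_{n+1}$. Since $n+1$ copies of the
latter make up $(\bC^{n+1})^{\otimes n}$, we obtain on every component
$X$ of $C^\infty(V,\bP_N)$
$$\dim H^0(X,\Lambda_t^n)=\frac1{n+1}\binom{(N+1)(n+1)}{n},\qquad n\ge0.$$
This is the dimension that Feigin and Loktev \cite{fl} found for Weyl
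modules in two variables. For $N=1$ it is a Catalan number.

\section{Proof of Theorem 1.3}

The local rings $\co_{X,x}$ are factorial, and the Weierstrass
preparation theorem holds in them \cite{ma}. The following consequence
is proved as in finite dimensions.

\begin{lemma}\label{coprime}
If $g_1,\dots,g_r\in\co_{X,x}$ are not all zero and have no common
factor, then they have no common factor at any point near $x$.
\end{lemma}

\begin{proof}
We may assume that $g_1$ is neither zero nor a unit. Each of its prime
factors divides $\sum\lambda_ig_i$ only for $\lambda$ in a proper
subspace of $\bC^r$. So some such combination $h$ is prime to $g_1$.
If $h$ is a unit we are done. Otherwise, up to units, $g_1$ and $h$
are Weierstrass polynomials in one variable, and their resultant is
nonzero. A common factor at a nearby point would, by Hurwitz's
theorem, give them a common root for an open set of values of the
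other variables. The resultant would then vanish identically.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{char}(1).}
Assume $H^0(X,\cE)\ne0$. Choose sections $v_1,\dots,v_r$, with $r$
maximal, such that $\omega=v_1\wedge\cdots\wedge v_r\not\equiv0$. By
Lemma \ref{coprime}, the local greatest common divisors of the
components of $\omega$ define a line bundle $\Lambda$ and a section
$\sigma$ of it. We have $\omega=\sigma\otimes\omega'$, where the
components of $\omega'$ have no common factor at any point.

By maximality, each $v\in H^0(X,\cE)$ is uniquely $\sum f_iv_i$ with
meromorphic functions $f_i$. The section
$f_i\sigma\otimes\omega'=v_1\wedge\cdots\wedge v\wedge\cdots\wedge v_r$,
with $v$ in the $i$-th place, is holomorphic. So the reduced local
denominator of $f_i\sigma$ divides all components of $\omega'$, and it
is a unit. Thus $v\mapsto(f_i\sigma)_i$ embeds $H^0(X,\cE)$ in
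$H^0(X,\Lambda)^r$, which is finite dimensional by Theorem \ref{main}.

By Lemma \ref{coprime}, the reduced local denominators of a
meromorphic function also define a line bundle, and the function is a
quotient of two of its sections. By Theorem \ref{main}, it is enough
to see that the elements of $W^K_t(\cL)$ are algebraic. The group
$\bC^*$ acts holomorphically on this finite dimensional space, so the
space is spanned by eigenvectors. An eigenvector is a weighted
homogeneous polynomial on the fibers of $\pi$. It is therefore a
holomorphic section of an algebraic vector bundle of finite rank on
$M$, and is algebraic by GAGA. \qed

\medskip\noindent{\it Proof of Corollary \ref{emb}.}
Let $F$ be the Banach or Fr\'echet space, and let $\Lambda$ be the
pull back of the hyperplane bundle of $\bP(F)$. Continuous linear
forms on $F$ give sections of $\Lambda$. By Theorem \ref{main}, the
forms that vanish on the image of $X$ have finite codimension in
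$F^*$. By the Hahn--Banach theorem, the image spans a finite
dimensional subspace. The homogeneous coordinates of the map are
sections of $\Lambda$, so they are pulled back from one $J^K_S$. \qed

\medskip\noindent{\it Proof of Theorem \ref{char}(2).}
By the criterion of Campana, Demailly and Peternell
\cite[Criterion 1.1]{cdp}, a projective manifold that is not
rationally connected has a pseudoeffective invertible subsheaf
$\cF\subset\Omega^q_M$ for some $1\le q\le\dim M$. Since $\cF$ is
pseudoeffective, there is an ample line bundle $A$ such that
$\cF^l\otimes A$ has a nonzero section $\omega_l$ for every $l\ge1$
\cite[Corollary V.1.4]{n}. View $\omega_l$ as a section of
$\Sym^l\Omega_M^q\otimes A$.

Choose coordinates at a point $t\in V$. Since $q\le\dim V$, we may
evaluate $\omega_l$ on
$$\big(\partial_1x(t)\wedge\cdots\wedge\partial_qx(t)\big)^{l},
\qquad \partial_ix(t)\in T_{x(t)}M.$$
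This gives a nonzero element of $W^1_t(A)$, homogeneous of degree $ql$
on the fibers of $\pi$. These elements are linearly independent. The
map $X\to J^1_t$ is onto by Proposition \ref{fib}, so their pull backs
are independent sections of $E_t^*A$. \qed

\end{document}
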